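\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fh}{\mathfrak h}
\newcommand{\M}{\mathcal M}
\newcommand{\hh}{\mathsf h}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\px}{(\!(x)\!)}
\newcommand{\pl}{(\!(\lambda)\!)}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title{Monodromy-free affine opers and populations of critical points}
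\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the Fuchsian affine opers with polynomial twist whose monodromy is trivial for all values of the spectral parameter. For every affine Lie algebra, twisted or untwisted, they are exactly the Miura transforms of populations of critical points of master functions. This extends the theorem of Grigorev and Mukhin for $\widehat{\mathfrak{sl}}_2$. We also find all possible singularities of such opers and show that the local no-monodromy equations define an affine space.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(a_{ij})_{i,j\in I}$, $I=\{0,\dots,\ell\}$, be a generalized Cartan matrix of affine type. Let $a_i$ be the coprime positive integers with $\sum_j a_{ij}a_j=0$, and put $\hh=\sum a_i$. We number the nodes so that $a_0=1$ (any node with label $1$ will do), and write $I_0=I\setminus\{0\}$. By \cite[Theorem 8.5]{K}, there is a simple Lie algebra $\fs$ with generators $e_i,f_i,h_i$, $i\in I$, satisfying
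$$
[h_i,h_j]=0,\quad [h_i,e_j]=a_{ij}e_j,\quad [h_i,f_j]=-a_{ij}f_j,\quad [e_i,f_j]=\delta_{ij}h_i,
$$
such that $\la^{-1}e_0$, $\la f_0$ and $e_i,f_i$, $i\in I_0$, generate in $\fs[\la^{\pm1}]$ the derived affine algebra of $A$ modulo its center.

Let $S$ be the adjoint group of $\fs$. The elements $e_i,f_i$, $i\in I_0$, generate the Lie algebra of a semisimple subgroup $G_0\subset S$. It has a Borel subgroup $B_0=HN_0$, where $\fh=\operatorname{Lie}H$ is spanned by the $h_i$, and $\operatorname{Lie}N_0$ is generated by the $e_i$, $i\in I_0$.

Fix a monic polynomial $P(x)$. An {\em affine oper with twist $P$} is an $N_0(\C(x))$-gauge class of pencils of connections
\begin{equation}\label{oper}
\nabla_\la=\pa_x+\sum_{i\in I_0}f_i+v(x)+\la P(x)f_0,\qquad v\in\fb_0\otimes\C(x)
\end{equation}
(see \cite{DS,FF}). We call it {\em Fuchsian} if $\nabla_0$ has regular singularities on $\mathbb P^1$, and {\em monodromy-free} if the $S$-connection $\nabla_\la$ has trivial monodromy for every $\la\in\C$. In type $A_{n-1}^{(1)}$ an affine oper is a scalar operator
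$$
\pa^n+u_2(x)\pa^{n-2}+\dots+u_n(x)-\la P(x),
$$
and the last condition says that all of its monodromy matrices are scalar.

For $n=2$ and $P=1$ the classification of these operators is classical. They are the Darboux transforms of $\pa^2$, and their potentials are given by the Adler--Moser polynomials \cite{AMM,AM,DG}. The critical points underlying the analogous family for $A_{n-1}^{(1)}$ and $P=1$ were studied by Varchenko and Wright \cite{VW}. Grigorev and Mukhin \cite{GM} recently treated $n=2$ and arbitrary $P$. They proved that all Fuchsian monodromy-free operators come from {\em populations of critical points} of $\widehat{\mathfrak{sl}}_2$ master functions, and they left the case of $\widehat{\mathfrak{sl}}_n$ for future work. Here we settle the problem for all affine algebras.

Populations were introduced by Mukhin and Varchenko \cite{MV1}; we recall the definition in Section \ref{prelim}. A population is attached to a tuple $T=(T_i)_{i\in I}$ of monic polynomials, which encodes dominant integral weights of the Langlands dual affine algebra placed at points of $\C$. Its members are tuples $y=(y_i)_{i\in I}$ of polynomials. Put
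\begin{equation}\label{phi}
\vp_i=T_i\prod_{j\in I}y_j^{-a_{ji}} .
\end{equation}
The {\em Miura transform} of $y$ is the oper \eqref{oper} with $P=\prod T_i^{a_i}$, $v\in\fh\otimes\C(x)$ and $\al_i(v)=-\vp_i'/\vp_i$ for $i\in I_0$.

Let $W$ be the affine Weyl group, $|w|$ the length of $w\in W$, and $W_0$ the subgroup generated by the $s_i$, $i\in I_0$. Let ${}^0W$ be the set of shortest representatives of the cosets $W_0w$.

\begin{thm}\label{main}
\textup{(a)} An affine oper with twist $P$ is Fuchsian and monodromy-free if and only if it is the Miura transform of a member of a population attached to some $T$ with $\prod T_i^{a_i}=P$. The oper determines both $T$ and the population.

\textup{(b)} The opers coming from one population are parametrized bijectively by $\bigsqcup_{w\in{}^0W}\C^{|w|}$. The parameters are the constants in $|w|$ successive integrations of rational functions.

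\textup{(c)} If $P=x^k$, then each $T$ with $\prod T_i^{a_i}=P$ has exactly one population, that of $y=(1,\dots,1)$.
\end{thm}

For $P=x^k$ this is an explicit list. There is one family for each $\nu\in\Z_{\ge0}^I$ with $\sum a_i\nu_i=k$, and it consists of the Darboux transforms of the Bessel type oper with $\vp_i=x^{\nu_i}$. For general $P$ the theorem reduces the classification to that of populations, as in \cite{GM}. We do not count the populations, and we do not treat opers with $\nabla_0$ irregular at infinity.

Our second result is local. A change of coordinate brings the germ of the differential $P\,dx^{\hh}$ at any point to the form $x^kdx^{\hh}$, so let $P=x^k$. Let $\eta=(\eta_i)_{i\in I_0}$ be a dominant coweight of $G_0$. Denote by $\Op^\eta$ the scheme of $G_0$-opers on the formal punctured disc which have no monodromy and have a singularity of type $\eta$; this is $\Op^{\eta,\mathrm{reg}}$ in \cite{FG}. Let $\Op^{\eta,k}\subset\Op^\eta$ be the subscheme on which the whole pencil has no monodromy (see Section \ref{char}). Define a linear function $\mu$ on the affine root lattice by
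\begin{equation}\label{mu}
\langle\mu,\al_i\rangle=\eta_i+1\quad(i\in I_0),\qquad \langle\mu,\delta\rangle=k+\hh,
\end{equation}
where $\delta=\sum a_i\al_i$. Let $\Inv(\mu)$ be the finite set of positive affine roots $\beta$ with $\langle\mu,\beta\rangle<0$.

\begin{thm}\label{local}
If $\mu$ vanishes on some affine root, then $\Op^{\eta,k}$ is empty. Otherwise its ideal is generated by a part of a system of free homogeneous generators of the polynomial algebra $\Fun\Op^\eta$. There is one generator of degree $-\langle\mu,\beta\rangle$ in this part for each $\beta\in\Inv(\mu)$.
\end{thm}

Thus the conditions coming from all powers of $\la$ amount to finitely many independent equations. For $\widehat{\mathfrak{sl}}_2$ and $k=0$ their number and degrees are those of the conditions of Duistermaat and Gr\"unbaum \cite{DG}.

The proofs rest on viewing a step in a population as a gauge transformation, an idea due to Frenkel \cite{F} and to Mukhin and Varchenko \cite{MV2}. At each point this step acts on the orders of the $\vp_i$ by a simple reflection. As the level $\ord P+\hh$ is positive, finitely many steps remove any singularity. This replaces the explicit determinant computations of \cite{GM}.

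The paper is organized as follows. Section \ref{prelim} contains the definitions and two lemmas on gauge transformations. In Section \ref{proof} we deduce Theorem \ref{main} from Propositions \ref{pop} and \ref{flags}, which are proved in Sections \ref{descent} and \ref{secflags}. In Section \ref{char} we prove Theorem \ref{local} by a computation of characters, and we answer a question from \cite{GM} about fertile pairs.

\section{Some results on Miura data}\label{prelim}

\subsection{Coweights}
We identify $\mu\in\Z^I$ with the function on the root lattice such that $\langle\mu,\al_i\rangle=\mu_i$. Then $(s_i\mu)_j=\mu_j-a_{ij}\mu_i$. The {\em level} $\langle\mu,\delta\rangle$ is $W$-invariant. Put $\rho=(1,\dots,1)$.

We use the following standard facts \cite[Chapters 3 and 6]{K}. Suppose that $\mu$ has positive level. Then only finitely many positive roots satisfy $\langle\mu,\beta\rangle\le0$, and all of them are real. If $\mu_i<0$, then $s_i$ maps $\Inv(\mu)\setminus\{\al_i\}$ bijectively onto $\Inv(s_i\mu)$. We call $\mu$ {\em regular} if it vanishes on no root. In this case $\mu=w(\nu+\rho)$ for unique $w\in W$ and $\nu\in\Z_{\ge0}^I$, and $|\Inv(\mu)|=|w|$.

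The characters $\al_i$ identify $H$ with $\{c\in(\C^\times)^I:\prod c_i^{a_i}=1\}$. In particular, $G_0$ is of adjoint type.

\subsection{Miura data}
Let $R$ be a $\C$-algebra. A {\em Miura datum} over $R$ is a tuple $\vp=(\vp_i)_{i\in I}$ of invertible elements of $R\px$. Its {\em twist} is $\prod\vp_i^{a_i}$. Put
$$
\nabla^\vp=\pa_x+\sum_{i\in I_0}\vp_if_i+\la\vp_0f_0 .
$$
The gauge transformation by the element $t$ of $H$ with $\al_i(t)=\vp_i$, $i\in I_0$, brings $\nabla^\vp$ to the form \eqref{oper}. There $P$ is the twist, $v$ takes values in $\fh$, and $\al_i(v)=-\vp_i'/\vp_i$ for $i\in I_0$. We call this oper the Miura transform of $\vp$.

We say that a pencil over $R\px$ {\em has no monodromy} if it has a horizontal section in $S(R\px\pl)$. This property is gauge invariant.

Let $\fn=\bigoplus_{\beta>0}\fn_\beta\subset\fs[\la]$ be the subalgebra generated by $\la f_0$ and the $f_i$, $i\in I_0$. It is graded by the positive affine roots. Let $\mathcal N$ be the prounipotent group of its completion.

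\begin{lem}\label{normal}
There exist $Y\in\mathcal N(R\px)$ and $m=\sum m_\beta$, with $m_\beta\in\fn_\beta\otimes R$, such that $Y^{-1}\nabla^\vp Y=\pa_x+m/x$. The pencil $\nabla^\vp$ has no monodromy if and only if $m=0$. This condition implies that $\Res\vp_i=0$ for all $i$, and it is preserved when the $\vp_i$ are multiplied by nonzero constants.

If $R=\C$ and the $\vp_i$ converge, then the condition holds if and only if the monodromy around $0$ is trivial for each $\la\in\C$.
\end{lem}

\begin{proof}
Gauge transformation by $\exp\xi$, with $\xi\in\fn_\beta\otimes R\px$, subtracts $\xi'$ from the $\beta$-component of the connection. The other components that it changes have greater height. By induction on the height we may therefore remove everything but the residues. We always take $\xi$ with zero constant term. The component $m_{\al_i}$ is $\Res\vp_i$ times the generator of $\fn_{\al_i}$. Replacing each $\vp_i$ by $c_i\vp_i$ multiplies $m_\beta$ by $\prod c_i^{n_i}$, where $\beta=\sum n_i\al_i$.

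If $m=0$, then $Y$ is horizontal. Conversely, let $Z=\sum Z_nx^n$ be a horizontal section of $\pa_x+m/x$, written in the adjoint representation. Then $(n+m)Z_n=0$. Since $m$ is nilpotent modulo $\la$, the matrix $n+m$ is invertible over $R[[\la]]$ for $n\ne0$. So $Z=Z_0$ and $mZ=0$. As $Z$ is invertible, $m=0$.

In the convergent case all the series $\xi$ converge on one punctured disc. The monodromy matrix is an entire function of $\la$, and its Taylor series is conjugate to $\exp(-2\pi\sqrt{-1}\,m)$. This gives the last assertion.
\end{proof}

Suppose that $F$ is an invertible antiderivative of $\vp_i$. The {\em reproduction} of $\vp$ in the direction $i$ by $F$ is the Miura datum
$$
\vp^F=\big(\vp_jF^{-a_{ij}}\big)_{j\in I}.
$$
It has the same twist as $\vp$. Its $i$th component $\vp_i/F^2$ has the antiderivative $-1/F$, and reproduction by $-1/F$ returns $\vp$ up to signs.

\begin{lem}\label{gauge}
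The pencils $\nabla^\vp$ and $\nabla^{\vp^F}$ are gauge equivalent. Hence one of them has no monodromy if and only if the other has none.
\end{lem}

\begin{proof}
Let $i\neq0$ and $b_F=F^{h_i}\exp(e_i/F)$. Conjugation by $\exp(e_i/F)$ fixes $f_j$ for $j\ne i$, and it turns $\pa_x+\vp_if_i$ into
$$
\pa_x+\vp_if_i+\frac{\vp_i}{F}h_i-\Big(\frac{\vp_i}{F^2}+\Big(\frac1F\Big)'\Big)e_i=\pa_x+\vp_if_i+\frac{F'}{F}h_i .
$$
Conjugation by $F^{h_i}$ removes the last term and multiplies $f_j$ by $F^{-a_{ij}}$. For $i=0$ replace $e_0,f_0$ by $\la^{-1}e_0,\la f_0$.
\end{proof}

\subsection{Populations}
Let $T$ be a tuple of monic polynomials. Let $y$ be a tuple of nonzero polynomials, each taken up to a scalar, and define $\vp$ by \eqref{phi} using monic representatives. The tuple $y$ is {\em generic} if each $y_i$ is squarefree, is coprime to $T_i$, and is coprime to $y_j$ whenever $j\ne i$ and $a_{ij}\ne0$. It is a {\em critical point} if, in addition, all residues of all the $\vp_i$ vanish. Equivalently, each root $t$ of each $y_i$ satisfies the Bethe equation
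\begin{equation}\label{bethe}
\frac{T_i'(t)}{T_i(t)}=\sum_{(j,s)\ne(i,t)}\frac{a_{ji}}{t-s},
\end{equation}
where $s$ runs over the roots of $y_j$ and the terms with $a_{ji}=0$ are omitted.

A reproduction of $y$ replaces $y_i$ by a polynomial $\tilde y_i$ such that
$$
y_i\tilde y_i'-y_i'\tilde y_i=T_i\prod_{j\ne i}y_j^{-a_{ji}} .
$$
This equation says that $\tilde y_i=y_iF$ with $F'=\vp_i$, and then $\vp$ is replaced by $\vp^F$, up to constants. A {\em population} is the set of all tuples obtained from a critical point by iterated reproductions.

\section{Proof of the main theorem}\label{proof}

We pass from opers to populations through rational Miura data. Let $\M$ be the set of $\vp\in(\C(x)^\times)^I$ with twist $P$ which have no monodromy at any $z\in\C$, taken modulo rescaling by $H(\C)$. By Lemma \ref{normal}, each component of such a $\vp$ has rational antiderivatives. By Lemma \ref{gauge}, reproductions preserve $\M$. For $J\subset I$, a {\em $J$-class} is an equivalence class in $\M$ under reproductions in directions from $J$.

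For $\vp\in\M$ put $\mu^\infty_i(\vp)=\deg\vp_i+1$, where the degree of a rational function is its order of pole at infinity. The level of $\mu^\infty$ is $\deg P+\hh>0$. No $\mu_i^\infty$ is zero, because $\vp_i$ has a rational antiderivative. Reproductions in the direction $i$ act as follows.
\begin{itemize}
\item If $\mu_i^\infty>0$, then all antiderivatives of $\vp_i$ have degree $\mu_i^\infty$. Each of them replaces $\mu^\infty$ by $s_i\mu^\infty$. We call these steps {\em ascents}.
\item If $\mu_i^\infty<0$, then exactly one antiderivative has degree $\mu_i^\infty$, and it replaces $\mu^\infty$ by $s_i\mu^\infty$. We call this step the {\em descent}. The other antiderivatives have degree $0$ and preserve $\mu^\infty$.
\end{itemize}
A descent lowers $|\Inv(\mu^\infty)|$ by one, so every sequence of descents terminates. We call $\vp$ {\em $J$-dominant} if $\mu_i^\infty>0$ for all $i\in J$.

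We will use two statements.

\begin{prop}\label{pop}
Formula \eqref{phi} gives a bijection onto $\M$ from the set of pairs $(T,y)$, where $\prod T_i^{a_i}=P$ and $y$ belongs to a population attached to $T$. It identifies the populations with the $I$-classes.
\end{prop}

\begin{prop}\label{flags}
\textup{(i)} The Miura transformation gives a bijection from the set of $I_0$-classes in $\M$ onto the set of Fuchsian monodromy-free opers with twist $P$.

\textup{(ii)} For $J\subsetneq I$, every $J$-class contains exactly one $J$-dominant element.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Propositions \ref{pop} and \ref{flags}(i), since each $I_0$-class lies in a single $I$-class.

(b) We first show that every $I$-class contains exactly one $I$-dominant element. Suppose that $\vp$ has descents in two directions $i\ne j$. Then $\{i,j\}\ne I$, because the level is positive. By Proposition \ref{flags}(ii), further descents lead from both results to the same $\{i,j\}$-dominant element. So the descent relation is terminating and locally confluent. Two elements related by a reproduction in the direction $i$ descend to the same $\{i\}$-dominant element, by the same proposition. Hence descents generate the equivalence relation which defines the $I$-classes. Newman's diamond lemma now gives the claim.

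Let $\xi$ be the value of $\mu^\infty$ at the $I$-dominant element of a given class. On the whole class $\mu^\infty$ takes values in the free orbit $W\xi$. Let $C_w$ be the set of elements with $\mu^\infty=w\xi$, so that $C_1$ is a point. Suppose that $|s_iw|>|w|$. The descent in the direction $i$ maps $C_{s_iw}$ to $C_w$, and its fiber over $\vp$ consists of the ascents $\vp^{F+c}$, $c\in\C$. These are distinct in $\M$, as one sees from their $i$th components $\vp_i/(F+c)^2$. Thus a reduced word for $w$ gives a bijection $\C^{|w|}\to C_w$.

By Proposition \ref{flags}, the opers coming from the class correspond bijectively to its $I_0$-dominant elements. These form the union of the $C_w$ with $w\in{}^0W$.

(c) Here $T_i=x^{\nu_i}$. We use a quadratic identity familiar from \cite{MV3}. Choose $\epsilon_i>0$ such that the matrix $b_{ij}=\epsilon_ia_{ji}$ is symmetric. Let $n_i=\deg y_i$, so that $\mu_i^\infty=\nu_i+1-\sum_jn_ja_{ji}$. Put
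$$
Q(y)=2\sum_i\epsilon_in_i(\nu_i+1)-\sum_{i,j}b_{ij}n_in_j=\sum_i\epsilon_in_i(\nu_i+1+\mu_i^\infty).
$$
If $y$ is a critical point, multiply \eqref{bethe} by $\epsilon_it$ and sum over all $(i,t)$. This gives
$$
\sum_i\epsilon_in_i\nu_i=\frac12\sum_{i,j}b_{ij}n_in_j-\sum_i\epsilon_in_i,
$$
that is, $Q(y)=0$. A reproduction adds $0$ or $\mu_i^\infty$ to $n_i$, and neither change affects $Q$. So $Q$ vanishes on the whole population. At its $I$-dominant member all the numbers $\nu_i+1+\mu_i^\infty$ are positive. Therefore this member is $(1,\dots,1)$. Conversely, $(1,\dots,1)$ is a critical point for every $T$.
\end{proof}

\section{Removal of singularities}\label{descent}

In this section we prove Proposition \ref{pop}. For a Miura datum $\vp$ over $\C$, put $\mu(\vp)=(\ord\vp_i+1)_{i\in I}$. Its level is the order of the twist plus $\hh$.

Suppose that $\vp$ has no monodromy, and let $\mu=\mu(\vp)$. Then $\mu_i\ne0$ for all $i$, since the residues vanish. An antiderivative $F$ of $\vp_i$ has order $\mu_i$ or $0$, and only the first case occurs if $\mu_i<0$. Accordingly, $\mu(\vp^F)$ equals $s_i\mu$ or $\mu$.

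\begin{lem}\label{regular}
If $\vp$ has no monodromy and $\mu(\vp)$ has positive level, then $\mu(\vp)$ is regular.
\end{lem}

\begin{proof}
If $\mu_i<0$, then a reproduction in the direction $i$ gives a datum without monodromy and lowers $|\Inv(\mu)|$. After finitely many steps all the $\mu_i$ are nonnegative. They are then positive, because they cannot vanish.
\end{proof}

Let $\mu=w(\nu+\rho)$ be regular. Choose $\zeta$ in the Cartan subalgebra of the full Kac--Moody algebra of $A$ with $\al_i(\zeta)=\nu_i+1$. There the simple coroots $\al_j^\vee$ are linearly independent. Define $d(\mu)\in\Z^I$ by $\zeta-w\zeta=\sum_jd_j(\mu)\al_j^\vee$. This does not depend on $\zeta$, and
\begin{equation}\label{d}
\mu_i=\nu_i+1-\sum_jd_j(\mu)a_{ji},\qquad d_j(s_i\mu)=d_j(\mu)+\delta_{ij}\mu_i .
\end{equation}
The second formula and induction on $|w|$ show that $d_j(\mu)\ge0$.

\begin{proof}[Proof of Proposition \ref{pop}]
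Let $\vp\in\M$. By Lemma \ref{regular}, at every $z\in\C$ we have $\mu^z(\vp)=w^z(\nu^z+\rho)$, and $\mu^z=\rho$ for almost all $z$. Put
$$
T_i(\vp)=\prod_z(x-z)^{\nu_i^z},\qquad y_i(\vp)=\prod_z(x-z)^{d_i(\mu^z)} .
$$
These are polynomials. Comparison of levels gives $\prod T_i(\vp)^{a_i}=P$. By the first formula in \eqref{d}, the relation \eqref{phi} holds up to constants. By the second, a reproduction by $F$ in the direction $i$ preserves $T(\vp)$, replaces $y_i(\vp)$ by $y_i(\vp)F$, and preserves the other $y_j(\vp)$. In particular $y_i(\vp)F$ is always a polynomial. Thus the reproductions of $\vp$ correspond exactly to those of $y(\vp)$. It remains to check two facts.

\smallskip
{\em If $y$ is a critical point for $T$, then the datum \eqref{phi} lies in $\M$, and $(T(\vp),y(\vp))=(T,y)$.}
Fix $z$, and put $\nu_i=\ord_zT_i$ and $J=\{j:y_j(z)=0\}$. By genericity, the nodes of $J$ are pairwise non-adjacent, and $\nu_j=0$ for $j\in J$. Hence
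$$
\mu^z=\Big(\prod_{j\in J}s_j\Big)(\nu+\rho),
$$
and $d(\mu^z)$ is the indicator function of $J$. For $j\in J$ the function $\vp_j$ has a double pole with zero residue. A reproduction in one direction of $J$ does not change the components indexed by the rest of $J$. So we may reproduce once in each direction $j\in J$. The result has $\mu=\nu+\rho$ and is thus holomorphic at $z$. By Lemma \ref{gauge}, $\vp$ has no monodromy at $z$.

\smallskip
{\em Every $I$-class contains a datum $\vp$ for which $y(\vp)$ is a critical point.}
We use generic reproductions, as \cite{GM} do for $\widehat{\mathfrak{sl}}_2$. Call $z$ {\em good} if $w^z=1$, or if $\mu^z=s_j\rho$ for some $j$. Let $D(\vp)$ be the sum of $|w^z|$ over the points which are not good. If $D(\vp)=0$, then $y(\vp)$ is generic. All residues vanish, so it is a critical point.

If $D(\vp)>0$, choose a point $z_0$ which is not good and an $i$ with $\mu_i^{z_0}<0$. Let $\Sigma$ be the finite set of points with $\mu^z\ne\rho$. Choose an antiderivative $F$ of $\vp_i$ with no zeros in $\Sigma$; this excludes finitely many values of the constant. At a point $z\in\Sigma$, reproduction by $F$ lowers $|w^z|$ if $\mu^z_i<0$, and preserves $\mu^z$ otherwise. Outside $\Sigma$ it replaces $\rho$ by $\rho$ or $s_i\rho$. Hence good points stay good and $D$ decreases. Induction on $D$ completes the proof.
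\end{proof}

\section{Flags}\label{secflags}

We now prove Proposition \ref{flags}. The argument is the one which identifies populations of finite type with flag varieties \cite{F,MV2}. We include it in the form that we need.

Let $J\subsetneq I$ and $K=\C(x)$. Let $G_J\subset S$ be the reductive subgroup generated by $H$ and the one-parameter subgroups of $e_i,f_i$, $i\in J$. Denote its opposite Borel subgroups by $B_J=HN_J$ and $B_J^-=HN_J^-$. For $\vp\in\M$ put
$$
\nabla_J^\vp=\pa_x+\sum_{i\in J}\vp_if_i .
$$
By Lemma \ref{normal}, the connection $\pa_x+\sum_{i\in I}c_i\vp_if_i$ has trivial monodromy for all $c\in(\C^\times)^I$. By continuity this holds for all $c\in\C^I$. So $\nabla_J^\vp$ has trivial monodromy. Its solutions are iterated integrals of rational functions and have moderate growth. Therefore it has a horizontal section $n\in N_J^-(K)$, which we fix.

A {\em $J$-form} of $\vp$ is a datum $\psi\in\M$ for which there is $b\in B_J(K)$ with
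$$
\nabla^\psi_J=b\nabla_J^\vp b^{-1},\qquad \psi_j=\al_j(b)^{-1}\vp_j\quad(j\notin J).
$$
By the computation in Lemma \ref{gauge}, every element of the $J$-class of $\vp$ is a $J$-form.

\begin{lem}\label{word}
Every $J$-form of $\vp$ is obtained from $\vp$ by reproductions in directions $i_1,\dots,i_r\in J$ such that the word $s_{i_1}\cdots s_{i_r}$ is reduced.
\end{lem}

\begin{proof}
Let $\psi$ be a $J$-form, given by $b$. The section $bn$ is horizontal for $\nabla^\psi_J$. Hence $bng\in N_J^-(K)$ for some $g\in G_J(\C)$. By the uniqueness of the decomposition in the big cell $B_JN_J^-$, the flag $gB_J^-$ determines $b$ up to a left factor in $H(\C)$. So it determines $\psi\in\M$.

Let $i\in J$, and let $U_i^-$ be the unipotent radical of the $i$th minimal parabolic subgroup containing $B_J^-$. For $c\in\C$ we have
$$
bng\exp(cf_i)=\exp(-Ff_i)\,u,\qquad u\in U_i^-(K),
$$
where $F'=\psi_i$. In $SL_2$ there is the identity
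$$
\begin{pmatrix}F&0\\0&F^{-1}\end{pmatrix}
\begin{pmatrix}1&F^{-1}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-F&1\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}1&0\\F^{-1}&1\end{pmatrix}.
$$
Let $\dot s_i$ be the image in $G_J$ of the fourth matrix. It normalizes $U_i^-$, and so
$$
b_F\,bng\exp(cf_i)\dot s_i\in N_J^-(K).
$$
Thus $\psi^F$ is a $J$-form with the flag $g\exp(cf_i)\dot s_iB_J^-$.

The datum $\vp$ itself has the flag $B_J^-$. By the Bruhat decomposition, every flag equals $\exp(c_1f_{i_1})\dot s_{i_1}\cdots\exp(c_rf_{i_r})\dot s_{i_r}B_J^-$ for some reduced word. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{flags}]
(ii) A $J$-dominant element exists because descents terminate. Let $\vp$ be one, with $\xi=\mu^\infty(\vp)$, and let $\psi\ne\vp$ be in its $J$-class. Lemma \ref{word} gives a reduced word with $r\ge1$. For each $t$ the root $s_{i_1}\cdots s_{i_{t-1}}\al_{i_t}$ is positive and supported on $J$, so $\xi$ is positive on it. By induction on $t$, every step is an ascent. Hence $\mu^\infty_{i_r}(\psi)<0$, and $\psi$ is not $J$-dominant.

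(i) Take $J=I_0$. The Miura transform of $\vp\in\M$ is monodromy-free by Lemma \ref{normal}. It is Fuchsian because $\nabla_J^\vp$ has a rational horizontal section. The group $N_0$ fixes $f_0$, and $G_0$ is adjoint. Therefore two data have the same Miura transform if and only if they are $I_0$-forms of each other. By Lemma \ref{word}, this means that they lie in the same $I_0$-class.

Finally, let $\nabla_\la$ be Fuchsian and monodromy-free. Then $\nabla_0$ has a horizontal section $Y\in G_0(K)$, and we may assume that $Y=1$ at some nonsingular point. So $Y$ lies in the big cell: $Y=b^{-1}n$ with $b\in B_0(K)$ and $n\in N_0^-(K)$. The matrix of the connection $b\nabla_0b^{-1}$ has the form $\sum_{i\in I_0}\vp_if_i+v$, with $\vp_i\neq0$ and $v\in\fb_0\otimes K$. It also equals $-n'n^{-1}$, and so $v=0$. Hence $b\nabla_\la b^{-1}=\nabla^\vp$ for a rational Miura datum $\vp$ with twist $P$. By Lemma \ref{normal}, $\vp\in\M$.
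\end{proof}

\section{Computation of characters}\label{char}

In this section we prove Theorem \ref{local}. All gradings come from the dilations of $x$, and $\ch$ denotes the Hilbert series in a variable $q$.

\subsection{Miura data}
For $\mu\in\Z^I$ of level $k+\hh$, let $M_\mu$ be the scheme of Miura data
$$
\vp_i=x^{\mu_i-1}u_i,\qquad u_i\in1+xR[[x]],\qquad\prod u_i^{a_i}=1 .
$$
The algebra $\Fun M_\mu$ is freely generated by the coefficients of $x^n$ in $u_i$, for $i\in I_0$ and $n>0$, and such a coefficient has degree $n$. Thus
$$
\ch\Fun M_\mu=\prod_{n>0}(1-q^n)^{-\ell}.
$$

Let $V_\mu\subset M_\mu$ be the subfunctor of data with no monodromy. By Lemma \ref{normal}, it is the closed subscheme $m=0$. The construction of $m$ commutes with dilations and with rescalings of the $\vp_i$. Hence $m_\beta$ is homogeneous of degree $-\langle\mu,\beta\rangle$, and it vanishes if $\langle\mu,\beta\rangle>0$. So $V_\mu$ is defined by finitely many polynomials, and it has a $\C$-point unless it is empty. By Lemma \ref{regular}, it is empty if $\mu$ is not regular. If all $\mu_i>0$, then $V_\mu=M_\mu$.

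\begin{lem}\label{step}
If $\mu_i<0$, then there is a graded isomorphism $V_\mu\times\mathbb A^1\simeq V_{s_i\mu}$, where the coordinate on $\mathbb A^1$ has degree $-\mu_i$.
\end{lem}

\begin{proof}
Let $\vp\in V_\mu(R)$ and $c\in R$. Let $F$ be the antiderivative of $\vp_i$ with constant term $c$. Its leading term is $x^{\mu_i}/\mu_i$, so it is invertible. Rescale the components of $\vp^F$ so that their leading coefficients are $1$. By Lemmas \ref{normal} and \ref{gauge}, we obtain a point $\psi\in V_{s_i\mu}(R)$.

Conversely, let $\psi\in V_{s_i\mu}(R)$. Then $\psi_i$ is a power series with leading term $x^{-\mu_i-1}$, and its antiderivative $G$ with $G(0)=0$ is invertible in $R\px$. Rescaling $\psi^G$ gives a point $\vp\in V_\mu(R)$. A constant multiple of $1/G$ is an antiderivative of $\vp_i$, and we let $c$ be its constant term.

In both constructions $FG$ is a nonzero constant, so they are mutually inverse. They commute with dilations if $c$ is given degree $-\mu_i$.
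\end{proof}

Let $\mu=w(\nu+\rho)$ be regular. Applying Lemma \ref{step} $|w|$ times, we get a graded isomorphism $V_\mu\times\mathbb A^{|w|}\simeq M_{\nu+\rho}$. The coordinates on $\mathbb A^{|w|}$ have degrees $-\langle\mu,\beta\rangle$, $\beta\in\Inv(\mu)$. Therefore
\begin{equation}\label{chV}
\frac{\ch\Fun V_\mu}{\ch\Fun M_\mu}=\prod_{\beta\in\Inv(\mu)}\big(1-q^{-\langle\mu,\beta\rangle}\big).
\end{equation}

\subsection{Opers}
Now let $\mu$ be given by \eqref{mu}. We need two results of Frenkel and Gaitsgory \cite[Lemma 2 and Section 5.1]{FG}, applied to the simple factors of $G_0$. First, the Miura transformation is a principal $N_0$-bundle $M_\mu\to\Op^\eta$, compatible with dilations. Second, $\Fun\Op^\eta$ is a positively graded polynomial algebra with
\begin{equation}\label{chOp}
\ch\Fun\Op^\eta=\prod_{n>0}(1-q^n)^{-\ell}\prod_{\beta\in\Delta_0^+}\big(1-q^{\langle\mu,\beta\rangle}\big),
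\end{equation}
where $\Delta_0^+$ is the set of positive roots of $G_0$.

We define $\Op^{\eta,k}$ as the subfunctor of $\Op^\eta$ on which the pencil \eqref{oper} with $P=x^k$ has no monodromy in the sense of Section \ref{prelim}.

\begin{proof}[Proof of Theorem \ref{local}]
A principal bundle with unipotent structure group over an affine scheme is trivial. So the map $M_\mu\to\Op^\eta$ has a section. By gauge invariance, $\Op^{\eta,k}$ is the preimage of $V_\mu$ under this section, and $V_\mu$ is the preimage of $\Op^{\eta,k}$ in $M_\mu$. Hence $\Op^{\eta,k}$ is a closed subscheme, stable under dilations, and it is empty if $\mu$ is not regular.

Let $\mu$ be regular, and put $\mathcal A=\Fun\Op^{\eta,k}$. We have
$$
\Op^{\eta,k}\times N_0\times\mathbb A^{|w|}\simeq V_\mu\times\mathbb A^{|w|}\simeq M_{\nu+\rho}.
$$
So $\mathcal A$ is a retract of a polynomial algebra, and is therefore formally smooth. It is also a connected graded algebra with finite-dimensional components. Let $\mathfrak m$ be its augmentation ideal. Formal smoothness gives $\operatorname{Sym}(\mathfrak m/\mathfrak m^2)\simeq\operatorname{gr}_{\mathfrak m}\mathcal A$. Hence homogeneous lifts of a basis of $\mathfrak m/\mathfrak m^2$ generate $\mathcal A$ freely.

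The graded module $\Fun M_\mu$ over $\Fun\Op^\eta$ is flat, and so it has a homogeneous basis. The same basis is a basis of $\Fun V_\mu$ over $\mathcal A$. By \eqref{chV},
\begin{equation}\label{ratio}
\frac{\ch\mathcal A}{\ch\Fun\Op^\eta}=\prod_{\beta\in\Inv(\mu)}\big(1-q^{-\langle\mu,\beta\rangle}\big).
\end{equation}
The kernel of a graded surjection between positively graded polynomial algebras is generated by a part of a system of free homogeneous generators. The ratio of the two characters determines the degrees of these generators. So \eqref{ratio} proves the theorem.
\end{proof}

\begin{remark}
Consider $\pa^2-u-\la$ with $u=r(r+1)x^{-2}+\sum_{n>0}u_nx^{n-2}$, so that $k=0$ and $\mu=(1-2r,1+2r)$. This $\mu$ is regular exactly when $r$ is an integer. In that case \eqref{chOp} and \eqref{ratio} give, in total, one equation in each of the degrees $1,3,\dots,2r+1$. This agrees with the conditions $u_1=u_3=\dots=u_{2r+1}=0$ of \cite{DG}.
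\end{remark}

\begin{remark}
In type $A_1^{(1)}$, a pair $y$ is called {\em fertile} if it admits a polynomial reproduction in each direction. It is asked in \cite[Section 2]{GM} whether every fertile pair arises from a member of a population by a substitution
$$
y_i\mapsto g_iy_i,\qquad T_i\mapsto T_ig_i^2/g_{1-i}^2,\qquad g_i\in\C(x)^\times .
$$
The answer is negative. Such a substitution does not change $\vp$, so by Proposition \ref{pop} the datum $\vp$ would have no monodromy. Take $T=(1+x,1)$ and $y=(x^3,x)$. This pair is fertile, with $\tilde y_0=-\frac13-\frac x2$ and $\tilde y_1=\frac15x^6$. Here $\vp=(x^{-4}+x^{-3},\,x^4)$. After reproduction by $F=-\frac13x^{-3}-\frac12x^{-2}$, the second component is $x^4F^2$, which has residue $\frac13$. By Lemmas \ref{normal} and \ref{gauge}, $\vp$ has monodromy.
\end{remark}

\end{document}
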